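\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prr}{\operatorname{Pr}_r}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Csim}{C_{\mathrm{sim}}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Anti-Robin Hood Probing Revisited:\\ A Short Proof that One Offset Sequence Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Kuszmaul, Liang, Walzer, Yu, and Zhou proved that, for every $d\ge2$, a random offset sequence of degree $d$ is likely to give expected query time $O(\log\eps^{-1})$ under anti-Robin Hood ordering, for all admissible table sizes and load factors $1-\eps$ at once. We give a short proof of the full theorem. It has two main ingredients, each proved in a few lines and used twice: a covariance bound that follows from Harris's inequality, and a bound on how often random offsets hit a shrinking set.
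\end{abstract}

\section{Introduction}

Knuth showed in the early 1960s that an insertion into a linear probing table at load factor $1-\eps$ costs $\Theta(\eps^{-2})$ expected probes~\cite{Knuth}. The cause is that occupied slots form long runs. Maurer's \defn{quadratic probing}~\cite{Maurer}, from 1968, tries to leave such runs quickly by making the $j$th probe at distance about $j^2$ from the key's hash. For over fifty years this idea had no analysis.

In July 2026, Hu, Kuszmaul, Liang, Walzer, Yu, and Zhou~\cite{HuA} obtained tight bounds for a close relative. All keys share one sequence of offsets, with the $j$th drawn at random near $j^d$, and a contested slot goes to the key that has traveled less far. This rule is the \defn{anti-Robin Hood ordering}. Their main theorem~\cite[Theorem~3.3]{HuA} says that for $d\ge2$, with probability $1-\delta$, the sampled sequence gives expected query time $O(\log\eps^{-1})$ for every table size $n$ and every $\eps$ between $\Csim n^{-1/d}\log n$ and $1/2$.

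\subsection{Contribution}

\paragraph{A short proof.}
We reprove this theorem for the same degrees, table sizes and load factors, and for both successful and unsuccessful queries (Theorem~\ref{thm:main}). Beyond elementary probability, we use only Harris's inequality and the median of a Poisson distribution.

The original proof shows that counts of free slots and unplaced keys in an interval are concentrated, and then tracks the events on which concentration fails. We average over the keys at the outset, so these events never arise. One inequality between the resulting expectations handles both load $1$ and the passage to smaller loads. Table~\ref{tab:comparison} lists what this saves.

\begin{table}[ht]
\centering\small
\caption{The steps of the two proofs.}
\label{tab:comparison}
\medskip
\begin{tabular}{lll}
\toprule
task & in \cite{HuA} & here\\
\midrule
locating free slots & insertion chains, Poissonized McDiarmid (\S3.2) & covariance bound (Lem.~\ref{lem:cov})\\
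loads below $1$ & a second multiscale argument (\S3.4) & the same bound (Cor.~\ref{cor:load})\\
all $\eps$ at once & fourth-moment drift bound (\S3.6) & no extra step\\
keys sharing a home & heavy and light homes (\S3.3, \S3.4) & a factor of $2$ (Lem.~\ref{lem:progress})\\
using the random offsets & opportunity bound (\S3.3) & kept (Lem.~\ref{lem:hit})\\
wrapping around & completion bound (App.~A) & Lem.~\ref{lem:hit} again\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A slightly stronger statement.}
In our version $\Csim$ does not depend on $\delta$, and the constant in the query time has finite mean over the offsets. We do not treat the other results of~\cite{HuA}, on $d<2$, smoothed probing, Robin Hood ordering and lower bounds.

\subsection{Other related work}

For tables that never move keys, Kuszmaul and Xi~\cite{KX} and Guo, Pettie, and Wan~\cite{GPWa} proved constant insertion time at small loads. Hu et al.~\cite{HuB} then obtained $\eps^{-(1+o(1))}$ for quadratic probing, and Guo, Pettie, and Wan~\cite{GPWb} obtained $O(\eps^{-2})$ for every fixed permutation of the offsets. These results do not give the logarithmic query bound, and the proof in~\cite{HuA} is the only earlier one we know.

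Our argument owes ideas to three of these papers. From~\cite{HuA} we take Poissonization, the feedback between unplaced keys and free slots, and the opportunity bound, of which Lemma~\ref{lem:hit} is an abstract form. Their Section~5.3 also describes the table by monotone rounds and applies Harris's inequality, in order to prove the matching \emph{lower} bound. The idea of using Harris's inequality to bound a partial sum of covariances by the full sum appears in~\cite{HuB}, for pairs of free slots. Lemma~\ref{lem:cov} does this for unplaced keys against occupied slots. The idea of working backward from a full table to gain a factor $e^{-j\eps^2/2}$ appears in~\cite{GPWb}, and Corollary~\ref{cor:load} is a Poisson analogue of their recurrence. What we add is that a single covariance bound yields both that factor and, through Proposition~\ref{prop:critical}, the sharp $O(1/j)$ tail at load $1$. No lemma from these papers is assumed.

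\subsection{Outline}

Section~\ref{sec:prelim} defines the model and recasts it as a process in rounds. Section~\ref{sec:upper} proves the theorem. Appendix~\ref{app:rounds} checks that the rounds build the same table as the insertion algorithm.

\section{Preliminaries}
\label{sec:prelim}

The slots of the table are the residues modulo $n$. Each key $x$ has a uniformly random \defn{home} $h(x)\in\Z_n$ and a continuous random tie-breaker $\gamma(x)$, all independent. Given integer \defn{offsets} $0=r_0<r_1<\cdots$, probe $j$ of $x$ inspects slot $h(x)+r_j$. Time is measured in probes, and logarithms are natural.

\paragraph{The anti-Robin Hood ordering.}
Of two keys that want a slot, the one that reached it with the smaller offset wins, or equivalently the one with the smaller probe index. Ties go to the larger $\gamma$. An inserted key follows its probes until it meets an empty slot or an occupant that it beats, and takes that slot. An evicted key continues in the same way from its next probe. We write $\pc(x)$ for the index of the probe at which $x$ ends up.

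A query for $x$ stops when it meets $x$, an empty slot, or an occupant that $x$ beats. A successful query thus costs at most $\pc(x)+1$. An unsuccessful query stops at the slot that $x$ would first take if inserted, so it costs at most $\pc(x)+1$ in the table with $x$ added.

\paragraph{Random offsets of degree $d$.}
Fix reals $d\ge2$ and $\alpha>0$. Hidden constants depend only on these. For $j\ge1$, the offset $r_j$ is drawn independently and uniformly from
\[
  I_j=\Z\cap[\alpha j^d,\alpha(j+1)^d).
\]
The model presupposes that these sets are nonempty, so $|I_j|=\Theta(j^{d-1})$. The offsets $r_J,\dots,r_{2J-1}$ lie in the \defn{window}
\[
  W_J=I_J\cup\dots\cup I_{2J-1}=\Z\cap[\alpha J^d,\alpha(2J)^d),
\]
which has size $\Theta(J^d)$. Since $d\ge2$, we can fix a constant $c\in(0,1]$ with
\begin{equation}\label{eq:c}
  |W_J|\ge cJ^2\quad\text{and}\quad |W_J|\ge4cJ\,|I_j|
  \qquad\text{whenever }1\le J\le j<2J.
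\end{equation}
We write $\Prr$ and $\E_r$ for probability and expectation over the offsets. Without the subscript, the offsets are held fixed.

\paragraph{Building the table in rounds.}
Start with all slots free and all keys \defn{waiting} at their homes. In round $j=0,1,2,\dots$, every home $a$ that has a waiting key looks at slot $a+r_j$. If the slot is free, it receives the waiting key of that home with the largest $\gamma$. Different homes look at different slots, so there are no conflicts within a round. The following routine fact is proved in Appendix~\ref{app:rounds}.

\begin{lemma}[Rounds]\label{lem:rounds}
For almost every offset sequence and all $m\le n$, inserting $m$ keys into $n$ slots terminates, and $\pc(x)$ is the round in which $x$ is placed.
\end{lemma}

The rounds make sense for any number of keys, even more than $n$. Let $X(a)$ be the number of keys with home $a$, and let $N=\sum_aX(a)$. At the start of round $j$, let $Y_j(a)$ count the keys waiting at $a$, and let $F_j(z)\in\{0,1\}$ indicate that slot $z$ is free. Then $Y_0=X$, $F_0\equiv1$, and
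\begin{equation}\label{eq:round}
  Y_{j+1}(a)=\bigl(Y_j(a)-F_j(z)\bigr)_+,\qquad
  F_{j+1}(z)=\bigl(F_j(z)-Y_j(a)\bigr)_+,\qquad\text{where }z=a+r_j.
\end{equation}
Two properties follow from \eqref{eq:round} by induction on $j$.
\begin{itemize}
\item \defn{Monotonicity.} $Y_j(a)$ is nondecreasing and $F_j(z)$ is nonincreasing in each coordinate of $X$. Both are nonincreasing in $j$.
\item \defn{Locality.} For $j\ge1$, $Y_j(a)$ is a function of $X(a),\dots,X(a+r_{j-1})$, and $F_j(z)$ is a function of $X(z-r_{j-1}),\dots,X(z)$. These functions do not depend on $a$, $z$ or $n$. (For the induction step, note that when $z=a+r_j$ both ranges lie within $a,\dots,z$.)
\end{itemize}

\paragraph{Two standard facts.}
If $N\sim\Poi(m)$ for a positive integer $m$, then $\Pr[N\ge m]\ge1/2$; see~\cite[Chapter~5]{MU}. We also need the following inequality.

\begin{theorem}[Harris~\cite{Harris}]
If $f$ and $g$ are square-integrable, coordinatewise nondecreasing functions of finitely many independent real random variables, then $\Cov(f,g)\ge0$.
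\end{theorem}

\section{The Upper Bound for Anti-Robin Hood Ordering}
\label{sec:upper}

This section proves the following theorem.

\begin{theorem}[One sequence for all sizes and loads]\label{thm:main}
Fix $d\ge2$ and $\alpha>0$. There are a constant $\Csim$ and a function $K\ge0$ of the offset sequence, with $\E_r[K]<\infty$, such that almost every offset sequence has the following property. For all $n\ge2$ and all $\eps$ with
\begin{equation}\label{eq:range}
  \Csim\, n^{-1/d}\log n\le\eps\le\tfrac12,
\end{equation}
every query, successful or not, in an $n$-slot anti-Robin Hood table with $\lfloor(1-\eps)n\rfloor$ keys takes expected time at most $K\log\eps^{-1}$.
\end{theorem}

By Markov's inequality, $K$ is at most the constant $C_*=\E_r[K]/\delta$ with probability at least $1-\delta$. Since $\max\{n^{-1/2},n^{-1/d}\}=n^{-1/d}$ for $d\ge2$, this gives~\cite[Theorem~3.3]{HuA}. Averaging over the offsets gives the case $d\ge2$ of their Theorem~3.1 as well.

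\subsection{Intuition of the Proof}

Consider a Poisson number of keys at load $1$, and suppose that the density of waiting keys is $u$. The density of free slots is then also $u$. If the two were independent, a round would place about $u^2$ keys per slot, and $u$ would decay like $1/j$.

They are in fact negatively correlated. However, the shortfall from $u^2$, summed over \emph{all} possible offsets, is at most $1$. So only $O(u^{-2})$ offsets are less than half as productive as independence predicts. If $u\gg1/J$, they form a small part of the window $W_J$, which has $\Omega(J^2)$ elements. The random offsets then supply $\Omega(J)$ productive rounds, except with probability exponentially small in $J$. This keeps $u=O(1/J)$ at every scale.

Lowering the load to $1-\eps$ multiplies the density at round $j$ by at most $e^{-j\eps^2/2}$, and $\sum_j e^{-j\eps^2/2}/j=O(\log\eps^{-1})$. Finally, once a window is longer than the table, an $\Omega(\eps)$ fraction of its offsets lead to free slots however the keys are arranged.

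\subsection{A Covariance Bound}

In this subsection the offsets are arbitrary and fixed, and the counts $X(a)$ are independent $\Poi(\lambda)$ variables. Define
\[
  u_j=\E[Y_j(0)],\qquad q_j=\E[F_j(0)],\qquad g_j(s)=\E[Y_j(0)F_j(s)].
\]
These are functions of $\lambda$, and a prime denotes the derivative in $\lambda$. Every key is waiting or occupies a slot, so
\begin{equation}\label{eq:count}
  N=\sum_aY_j(a)+\sum_z\bigl(1-F_j(z)\bigr).
\end{equation}
Taking expectations and using rotational symmetry gives
\begin{equation}\label{eq:q}
  q_j=1-\lambda+u_j.
\end{equation}

\begin{lemma}[Covariance bound]\label{lem:cov}
For every $S\subseteq\Z_n$ and $0<\lambda\le1$,
\[
  \sum_{s\in S}\bigl(u_jq_j-g_j(s)\bigr)\le u_j'\le1.
\]
\end{lemma}

\begin{proof}
The sum equals $\Cov(Y_j(0),N_S)$, where $N_S=\sum_{s\in S}(1-F_j(s))$. By \eqref{eq:count}, $N-N_S$ is a sum of nondecreasing functions of $X$. Harris's inequality therefore gives
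\[
  \Cov(Y_j(0),N_S)\le\Cov(Y_j(0),N).
\]
A configuration $X$ has probability $e^{-\lambda n}\lambda^N/\prod_aX(a)!$, whose logarithmic derivative is $(N-\lambda n)/\lambda$. As $Y_j(0)\le N$, we may differentiate $u_j$ term by term, which gives $\Cov(Y_j(0),N)=\lambda u_j'$. By monotonicity, $u_j$ is nondecreasing and $q_j$ is nonincreasing in $\lambda$, so \eqref{eq:q} gives $0\le u_j'\le1$.
\end{proof}

Suppose that $j\ge1$ and $n\ge\alpha j^d$, so that $n>r_{j-1}$. By locality, $Y_j(0)$ is then a fixed function of $r_{j-1}+1$ independent Poisson variables, and $u_j$ does not depend on $n$. Let $v_j$ be its value at $\lambda=1$. The numbers $1\ge v_1\ge v_2\ge\cdots$ depend on the offset sequence alone, and they control all smaller loads.

\begin{corollary}[Lowering the load]\label{cor:load}
If $j\ge1$, $n\ge\alpha j^d$ and $0<\lambda\le1$, then $u_j(\lambda)\le v_j\,e^{-j(1-\lambda)^2/2}$.
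\end{corollary}

\begin{proof}
The set $S=\{r_0,\dots,r_{j-1}\}$ consists of $j$ distinct slots. If a key is waiting at home $0$ at the start of round $j$, then all of them are occupied. Hence $g_j$ vanishes on $S$, and Lemma~\ref{lem:cov} and \eqref{eq:q} give $u_j'\ge ju_jq_j\ge j(1-\lambda)u_j$. Thus $u_j(\lambda)\,e^{j(1-\lambda)^2/2}$ is nondecreasing on $(0,1]$, and its value at $1$ is $v_j$.
\end{proof}

A home can place only one key per round. The next lemma shows that this costs at most a factor of $2$.

\begin{lemma}[Progress in one round]\label{lem:progress}
For $0<\lambda\le1$ we have $u_j-u_{j+1}\ge g_j(r_j)/2$.
\end{lemma}

\begin{proof}
Let $Z=Y_j(0)F_j(r_j)$, so that $g_j(r_j)=\E[Z]$ and $u_j-u_{j+1}=\Pr[Z\ge1]$. Take a configuration with $Z=k+1\ge2$ and decrease $X(0)$ by one. Home $0$ still has a waiting key throughout rounds $0,\dots,j-1$, so these rounds fill the same slots from the same homes, and now $Z=k$. This map is injective and multiplies the probability of a configuration by $X(0)/\lambda\ge k+1$. Hence $(k+1)\Pr[Z=k+1]\le\Pr[Z=k]$. Summing over $k\ge1$ gives $\E[Z]-\Pr[Z=1]\le\Pr[Z\ge1]$, so $\E[Z]\le2\Pr[Z\ge1]$.
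\end{proof}

\subsection{Tail Bounds from the Random Offsets}

We now let the offsets be random. The following lemma and its supermartingale proof follow the opportunity bound of~\cite[Lemmas~3.10 and~3.11]{HuA}.

\begin{lemma}[Hitting a shrinking set]\label{lem:hit}
Let $W_J\supseteq G_J\supseteq G_{J+1}\supseteq\dots\supseteq G_{2J}$, where $G_j$ is determined by $r_0,\dots,r_{j-1}$. Let $H$ be the number of \defn{hits}, meaning indices $j\in[J,2J)$ with $r_j\in G_j$. For all $\rho,k\ge0$,
\[
  \Prr\bigl[\,|G_{2J}|\ge\rho|W_J|\text{ and }H\le k\,\bigr]\le2^{k-2c\rho J}.
\]
\end{lemma}

\begin{proof}
Given the earlier offsets, $j$ is a hit with probability $\pi_j=|G_j\cap I_j|/|I_j|$. So $2^{-\mathbf 1[r_j\in G_j]}$ has conditional mean $1-\pi_j/2\le2^{-\pi_j/2}$. With $\Pi=\sum_{J\le j<2J}\pi_j$, it follows that $\E_r[2^{\Pi/2-H}]\le1$. By \eqref{eq:c} and $G_j\supseteq G_{2J}$, we have $\Pi\ge4cJ|G_{2J}|/|W_J|$. The event in the statement therefore implies $\Pi/2-H\ge2c\rho J-k$, and Markov's inequality applies.
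\end{proof}

We first apply this to the set of offsets that would make a round productive at load $1$.

\begin{proposition}[The tail at load $1$]\label{prop:critical}
The quantity $K_1=\sup_{j\ge1}jv_j$ satisfies $\E_r[K_1]<\infty$.
\end{proposition}

\begin{proof}
Fix $C\ge16/c$. For $J\ge1$, let $\mathcal B_J$ be the event that $v_J\le C/J$ but $v_{2J}>C/(2J)$. We claim that
\begin{equation}\label{eq:bad}
  \Prr[\mathcal B_J]\le2^{-cJ/2}.
\end{equation}
Put $t=C/(2J)$, and work with $\lambda=1$ and $n=\lceil\alpha(2J)^d\rceil$. The elements of $W_J$ are then distinct slots, and $q_j=u_j=v_j$ for $J\le j\le2J$. Let
\[
  G_j=\{s\in W_J: g_j(s)\ge t^2/2\}.
\]
The function $g_j$ is determined by $r_0,\dots,r_{j-1}$ and is nonincreasing in $j$, so Lemma~\ref{lem:hit} applies to these sets.

Suppose that $\mathcal B_J$ occurs. Each $s\in W_J\setminus G_{2J}$ has $u_{2J}q_{2J}-g_{2J}(s)>t^2/2$, so Lemma~\ref{lem:cov} and \eqref{eq:c} give
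\[
  |W_J\setminus G_{2J}|\le2/t^2=8J^2/C^2\le|W_J|/2.
\]
By Lemma~\ref{lem:progress}, each hit $j$ has $v_j-v_{j+1}\ge t^2/4$. Since $v_J-v_{2J}\le t$, we get
\[
  H\le4/t=8J/C\le cJ/2.
\]
Lemma~\ref{lem:hit} with $\rho=1/2$ and $k=cJ/2$ now proves \eqref{eq:bad}.

If no $\mathcal B_J$ occurs, then induction from $v_1\le C$ gives $v_J\le C/J$ for every power of two $J$, and hence $K_1\le2C$. Also, $\mathcal B_J$ is impossible for $J\le C/2$, because $v_{2J}\le1$. Therefore
\[
  \Prr[K_1>2C]\le\sum_{J>C/2}2^{-cJ/2}=O(2^{-cC/4}).
\]
This holds for every $C\ge16/c$, so $K_1$ has finite mean.
\end{proof}

The second application concerns windows that are longer than the table. Here we use exactly $m\le n$ keys. For a fixed key $x$ among them, let
\[
  P_j^{n,m}=\Pr[\pc(x)\ge j],
\]
which is a function of the offset sequence.

\begin{lemma}[The tail after wrapping around]\label{lem:wrap}
If $\alpha J^d>n$ and $1\le m\le(1-\theta)n$ with $\theta>0$, then $\E_r[P_{2J}^{n,m}]\le e\cdot2^{-c\theta J}$.
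\end{lemma}

\begin{proof}
Fix $h$ and $\gamma$, and let $k$ be the number of other keys with the same home as $x$. Let
\[
  G_j=\{s\in W_J:F_j(h(x)+s)=1\}.
\]
These sets shrink, and $G_j$ is determined by $r_0,\dots,r_{j-1}$. Since $|W_J|\ge n$, the window contains every residue modulo $n$ at least $|W_J|/(2n)$ times. At least $\theta n$ slots are always free, so $|G_{2J}|\ge\theta|W_J|/2$. If $\pc(x)\ge2J$, then every hit places a key other than $x$ from the home of $x$, so $H\le k$. Lemma~\ref{lem:hit} gives $\Prr[\pc(x)\ge2J]\le2^{k-c\theta J}$. Now average over $h$ and $\gamma$, using $\E[2^k]=(1+1/n)^{m-1}\le e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $\Csim\ge3$, and for $n\ge2$ set $\theta_n=\frac12\Csim n^{-1/d}\log n$, so that $\theta_n\ge1/n$. Collect the wrap-around terms of all tables in one sum,
\[
  K_2=\sum_{n\ge2}\ \sum_{1\le m\le(1-\theta_n)n}\ \sum_{J>(n/\alpha)^{1/d}}P_{2J}^{n,m}.
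\]
Applying Lemma~\ref{lem:wrap} and summing the geometric series in $J$ gives
\[
  \E_r[K_2]\le\sum_{n\ge2}O(n^2)\,2^{-c\theta_n(n/\alpha)^{1/d}}
  =\sum_{n\ge2}O(n^2)\,n^{-\Omega(\Csim)}.
\]
Fix $\Csim$ large enough that this is finite.

Now fix an offset sequence for which Lemma~\ref{lem:rounds} holds and $K_1,K_2$ are finite. Let $n$ and $\eps$ satisfy \eqref{eq:range}. A query for $x$ costs at most $\pc(x)+1$ in a table with $m$ keys, where $m$ is $\lfloor(1-\eps)n\rfloor$ if the query is successful and one more otherwise. Since $2/n\le2\theta_n\le\eps\le1/2$, in both cases
\[
  n/4\le m\le(1-\eps/2)n\le(1-\theta_n)n.
\]
Write $P_j=P_j^{n,m}$. As $P_j$ is nonincreasing in $j$,
\begin{equation}\label{eq:split}
  \E[\pc(x)+1]=\sum_{j\ge0}P_j\le2+2\sum_{J\ge1}P_{2J}
  \le2+2K_2+2\sum_{1\le J\le(n/\alpha)^{1/d}}P_J.
\end{equation}

Fix $J$ in the last sum. Let $U(k)$ be the expected number of keys waiting at the start of round $J$ when there are $k$ keys in total. The function $U$ is nondecreasing by monotonicity, and $U(m)=mP_J$ by symmetry among the keys. Hashing $N\sim\Poi(m)$ keys produces independent $\Poi(m/n)$ counts at the homes, so
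\[
  n\,u_J(m/n)=\E[U(N)]\ge\Pr[N\ge m]\,U(m)\ge mP_J/2.
\]
Together with Corollary~\ref{cor:load} and $v_J\le K_1/J$, this yields
\[
  P_J\le8\,u_J(m/n)\le\frac{8K_1}{J}\,e^{-J\eps^2/8}.
\]
Since $\eps\le1/2$,
\[
  \sum_{J\ge1}\frac{e^{-J\eps^2/8}}{J}=\log\frac1{1-e^{-\eps^2/8}}\le\log\frac{16}{\eps^2}\le6\log\eps^{-1}.
\]
Hence \eqref{eq:split} is at most $2+2K_2+96K_1\log\eps^{-1}\le K\log\eps^{-1}$, where $K=3+3K_2+96K_1$. This $K$ depends only on the offset sequence. Its mean is finite by Proposition~\ref{prop:critical} and the choice of $\Csim$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:rounds}}
\label{app:rounds}

\begin{proof}
Once $|I_j|\ge n$, each $r_j$ independently takes a given residue modulo $n$ with probability at least $1/(2n)$. So almost surely, for every $n$, some finite prefix of the offsets covers all residues. An unfinished insertion leaves some slot empty, and no key has ever probed that slot. Hence no key gets past this prefix. Each step advances a key by one probe, so the insertions terminate.

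An occupant is only ever replaced by a key that beats it. Consequently, if $\pc(x)>j$, then the final occupant of $h(x)+r_j$ beats $x$ at its probe $j$.

We show by induction on $j$ that round $j$ places exactly the keys with $\pc=j$. Fix a home $a$ that has a waiting key, and let $z=a+r_j$. By the induction hypothesis, the waiting keys are those with $\pc\ge j$, and $z$ is free unless its final occupant has $\pc<j$. If $z$ is not free, then no key of home $a$ has $\pc=j$, and the round places none. If $z$ is free, the round places the waiting key $x$ of home $a$ with the largest $\gamma$. Suppose that $\pc(x)>j$. The final occupant of $z$ has $\pc\ge j$ and beats $x$ at probe $j$, so it has $\pc=j$, home $a$, and a larger $\gamma$. This contradicts the choice of $x$. Thus $\pc(x)=j$, and since $x$ occupies $z$, no other key of home $a$ has $\pc=j$.
\end{proof}

\end{document}
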